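\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[allcolors=blue,colorlinks]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\era}{e_{\mathrm{ra}}}
\newcommand{\ovp}{\bar p}
\newcommand{\LF}[2]{\langle #1,#2\rangle}
\newcommand{\ShHom}{\mathcal{H}\!om}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\matring}{M}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
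\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{numb}[theorem]{\!\!}
\numberwithin{equation}{section}

\begin{document}
\title[Noncommutative curves over imperfect fields]{Skewness and Euler
characteristic of noncommutative curves over imperfect fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kussin's local-global principle of skewness and his Riemann-Hurwitz formula
for weighted noncommutative regular projective curves hold over perfect
fields and fail in general. We prove versions of both over every field, and
determine exactly which correction terms occur in each of them. The two
corrections are linked by a sharp inequality. The main tool is an analogue of
Hilbert's formula for the different of a wildly ramified skew field of
arbitrary degree. As an application we find the ramification types of all
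curves of nonnegative Euler characteristic, and show that the
Auslander-Reiten translation of an elliptic or tubular curve has order $1$,
$2$, $3$, $4$ or $6$ over any field.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $\Hh$ be a weighted noncommutative regular projective curve over a field
$k$, in the sense of Kussin~\cite{Ku}. Thus $\Hh=\coh(\Aa)$ for a hereditary
order $\Aa$ over a regular projective curve $X$, the centre curve. We write
$L$ for the structure sheaf of $\Hh$ and $\tau$ for the Auslander-Reiten
translation. The \emph{skewness} $s(\Hh)$ is the degree of the function skew
field $k(\Hh)$, so that $s(\Hh)^2=[k(\Hh):k(X)]$.

A point $x$ has a weight $p(x)$, a residue field $k(x)$ on $X$, a
ramification index $\era(x)$ and a Picard-shift $\sigma_x$. On the underlying
non-weighted curve $\Hh_{nw}$ it supports one simple sheaf $S_x$. With
$D_x=\End(S_x)$ one puts
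\[
 e(x)=[\Ext^1(S_x,L):D_x],\qquad e^*(x)=[D_x:Z(D_x)]^{1/2},
\]
and $e_\tau(x)$ is the order of $\tau$ on $D_x$ modulo inner automorphisms.
The local-global principle of skewness \cite[Thm.~1.5]{Ku} asserts that
\begin{equation}\label{eq:perfect}
 s(\Hh)=e(x)\cdot e^*(x)\cdot e_\tau(x)
\end{equation}
if $k$ is perfect. Under the same hypothesis $\era(x)=e_\tau(x)$, and the
exponent $d(x)$ of the different of $\Aa$ is $p(x)e_\tau(x)-1$. Since always
\begin{equation}\label{eq:tau}
 \tau\simeq(-\otimes\omega_X)\circ\prod_x\sigma_x^{\,d(x)},
\end{equation}
this determines $\tau$ and the Euler characteristic
\cite[Thms.~13.6, 13.10]{Ku}.

Over an imperfect field, \eqref{eq:perfect} is proved in \cite[Thm.~6.5]{Ku}
when $Z(D_x)/k$ is separable, and in general $e(x)e^*(x)$ is shown to divide
$s(\Hh)$. By \cite[Ex.~10.13]{Ku} the formulae for $s(\Hh)$, $\era(x)$ and
$d(x)$ can all fail. Our main result says what replaces them. From now on $k$
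is an arbitrary field of characteristic $\ell>0$.

\begin{theorem}[Local-global principle over any field]\label{thm:main}
For each point $x$ there are unique nonnegative integers $r=r(x)$, $m=m(x)$
and $N=N(x)$ such that
\begin{align}
 s(\Hh)&=e(x)\cdot e^*(x)\cdot e_\tau(x)\cdot\ell^{m},\qquad
 \era(x)=e_\tau(x)\cdot\ell^{r},\label{eq:skew}\\
 d(x)&=p(x)\,e_\tau(x)\bigl(2\ell^{r}-1+(\ell-1)N\bigr)-1.\label{eq:d}
\end{align}
The extension $Z(D_x)/k(x)$ has separable degree $e_\tau(x)$ and inseparable
degree $\ell^{2m-r}$. Moreover,
\begin{equation}\label{eq:adm}
 r\le m\le r+N,\qquad\text{and}\quad N=0\ \text{ if }\ m=0.
\end{equation}
\end{theorem}

In particular, \eqref{eq:perfect} holds if and only if $Z(D_x)$ is separable
over $k(x)$. This condition holds at almost all points. It is also necessary
and sufficient for the description of the tube by a skew power series ring
given in \cite[Thm.~1.4]{Ku}; see Corollary~\ref{cor:tubes}.

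The identities \eqref{eq:skew} and the statement on $Z(D_x)$ follow from
\cite[Prop.~5.1]{Ku} and classical valuation theory, compare \cite{JW,TW}.
The new assertions are that $N$ is an integer and that $m\le r+N$. The first
is a counterpart of Tate's theorem on genus change~\cite{Ta}. The second
bounds the skewness in terms of the different. Both are best possible.

\begin{theorem}\label{thm:sharp}
For each prime $\ell$ there is a field of characteristic $\ell$ over which
every triple $(r,m,N)$ satisfying \eqref{eq:adm}, with $m=r+N$ or with
$r\le1$, occurs at a point of a non-weighted curve.

Hence all pairs $r\le m$ occur in \eqref{eq:skew}, all pairs $(r,N)$ occur in
\eqref{eq:d}, and $m-r\le N$ is the only relation between $m-r$ and $N$.
\end{theorem}

The possibility of a formula for the normalized orbifold Euler characteristic
over arbitrary fields is raised in \cite[Rem.~13.11(3)]{Ku}. We define the
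\emph{height} of $x$ by
\begin{equation}\label{eq:h}
 h(x)=1-\frac1{\ell^{r(x)}}+\frac{(\ell-1)N(x)}{\ell^{r(x)}}.
\end{equation}

\begin{theorem}[Riemann-Hurwitz formula]\label{thm:RH}
We have
\begin{align*}
 \chi'_{orb}(\Hh)&=\chi'(X)-\frac12\sum_x
   \Bigl(1-\frac1{p(x)\era(x)}+h(x)\Bigr)[k(x):k]\\
 &=\chi'(\Hh_{nw})-\frac12\sum_x\frac1{\era(x)}
   \Bigl(1-\frac1{p(x)}\Bigr)[k(x):k].
\end{align*}
The heights which occur in characteristic $\ell$ are precisely the numbers
$1-\ell^{-r}$ with $r\ge0$ and the numbers $\ge1$ in $(\ell-1)\ZZ[1/\ell]$.
\end{theorem}

A point with $0<h(x)<1$ therefore contributes as much as two ordinary weight
points. In Section~\ref{sec:nonneg} we use this to list the ramification
types with $\chi'_{orb}\ge0$. One consequence extends results of
\cite[Thms.~9.10, 13.22]{Ku} to all fields.

\begin{theorem}\label{thm:CY}
If $\chi'_{orb}(\Hh)=0$, then $\tau$ has order $1$, $2$, $3$, $4$ or $6$. If
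in addition $\ell\ge5$, then \eqref{eq:perfect} holds at every point.
\end{theorem}

In characteristics $2$ and $3$, on the other hand, there are elliptic curves
with $\tau\simeq1$ and arbitrarily large ramification index. In every
positive characteristic the negative values of $\chi'$ accumulate at $0$.

The integrality of $N$ comes from the following local theorem, which is also
valid in mixed characteristic. The notation is explained in
Section~\ref{sec:basic}. We put $\phi(T)=1+T+\dots+T^{\ell-1}$.

\begin{theorem}[Hilbert's formula for skew fields]\label{thm:hilbert}
Let $K$ be a complete discretely valued field with separably closed residue
field of characteristic $\ell$. Let $\Sigma$ be a central skew field over $K$
of degree $n$, with uniformizer $\pi$ and valuation $v$, where $v(\pi)=1$.
Let $(u_i)$ be a splitting basis of $\Sigma$ over $K$, and let
$\pi^{\gamma_1},\dots,\pi^{\gamma_{n^2}}$ be the elementary divisors of the
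matrix $(u_i^{-1}u_ju_iu_j^{-1})_{i,j}$. Then $n=\ell^m$, and there are unique
positive integers $\lambda_1\le\dots\le\lambda_{2m}$ with
\[
 \sum_{i=1}^{n^2}T^{\gamma_i}=\prod_{i=1}^{2m}\phi(T^{\lambda_i}).
\]
They satisfy
\[
 \min_{a\ne0}\bigl(v(\Trd a)-v(a)\bigr)=\frac{\ell-1}2\sum_{i=1}^{2m}\lambda_i .
\]
If $\ell$ is odd, each value occurs an even number of times among the
$\lambda_i$.
\end{theorem}

So the number of the $\lambda_i$ gives the correction to the skewness, and
their sum gives the correction to the different.

In degree $\ell$, wildly ramified skew fields were analysed by
Kato~\cite{Ka1,Ka2}, Saltman~\cite{Sal} and Tignol~\cite{Ti}; see also
\cite{GP}. There the above minimum is, up to normalization, Tignol's height,
and it is governed by Saltman's level, which is our $\lambda_1$. In that
degree our local results are essentially contained in their work.
Zheglov~\cite{Zh} treats higher degrees when the residue map has a section.
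We know of no earlier form of the congruence or of the inequality in
arbitrary degree. For the tilting theory of hereditary curves over arbitrary
fields we refer to Burban~\cite{Bu}.

To prove Theorem~\ref{thm:hilbert} we compare two norms on
$\Sigma\otimes_K\Sigma$, using graded rings as in \cite{TW}. Sweedler's
coring~\cite{Sw} then degenerates to a Hopf algebra, to which Borel's theorem
applies. The idea of degenerating a groupoid to a group along the diagonal is
familiar from the ramification theory of Abbes and Saito, cf.~\cite{Sai}.

Two questions remain open. We do not determine which triples with $r\ge2$ and
$m<r+N$ occur, nor whether the $\lambda_i$ come in pairs for $\ell=2$.
Neither affects the ranges found in Theorems~\ref{thm:sharp}
and~\ref{thm:RH}.

\section{Basic concepts}\label{sec:basic}

\begin{numb}[Skew fields over complete fields]\label{nr:local}
Let $K$ be a complete discretely valued field with valuation ring $O$ and
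residue field $F$ of characteristic $\ell$. Let $\Sigma$ be a skew field with
centre $K$ and $[\Sigma:K]=n^2$. The valuation extends uniquely to a
valuation $v$ of $\Sigma$, which we normalize by $v(\Sigma^\times)=\ZZ$. Its
valuation ring $V$ is the unique maximal order. Let $\pi$ be a uniformizer
and $\overline\Sigma=V/\pi V$. The ramification index $e$ is given by
$v(K^\times)=e\ZZ$. For $\Sigma$, and for its subfields containing $K$, the
dimension over $K$ is the product of ramification index and residue degree
\cite[\S\S12, 13]{Re}. We put
\[
 \eta=\eta(\Sigma)=\min_{a\neq0}\bigl(v(\Trd a)-v(a)\bigr).
\]
This is a nonnegative integer, because the reduced trace of $a$ is a sum of
conjugates of $a$. For $a\ne0$ we have
\begin{equation}\label{eq:dualv}
 \min_{b\ne0}\bigl(v(\Trd(ab))-v(b)\bigr)=v(a)+\eta .
\end{equation}
\end{numb}

\begin{numb}[Hereditary orders]\label{nr:her}
We use the following facts from \cite[\S39]{Re}. An $O$-order $\Lambda$ in a
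matrix algebra over $\Sigma$ is hereditary if and only if its radical $J$ is
invertible. In this case there are block sizes $n_1,\dots,n_c$ such that,
after conjugation, $\Lambda$ consists of the matrices over $V$ whose entries
below the diagonal blocks lie in $\pi V$. The number $c$ is the \emph{type}
of $\Lambda$. The radical is obtained by requiring entries in $\pi V$ in the
diagonal blocks as well. One has
\[
 \Lambda/J\simeq\prod_{i=1}^c\matring_{n_i}(\overline\Sigma),\qquad
 J^c=\pi\Lambda .
\]
If $P$ is an indecomposable projective right module, then $\End(P)\simeq V$,
and the modules $P,PJ,\dots,PJ^{c-1}$ represent the $c$ isomorphism classes
of indecomposable projectives.
\end{numb}

\begin{lemma}\label{lem:different}
Let $\Lambda^\vee=\{a\mid\Trd(a\Lambda)\subseteq O\}$. Then
$\Lambda^\vee=J^{-d}$ with $d=c(e+\eta)-1$.
\end{lemma}
\begin{proof}
If $a\in\Sigma$ and $v(a)>-e-\eta$, then $v(\Trd a)>-e$, and so $\Trd a\in O$.
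Multiplying an element which attains $\eta$ by a scalar, we find $a$ with
$v(a)=-e-\eta$ and $v(\Trd a)=-e$. Hence $V^\vee=\pi^{1-e-\eta}V$. Computing
block by block gives $\Lambda^\vee=\pi^{-e-\eta}J=J^{1-c(e+\eta)}$.
\end{proof}

\begin{numb}[Local data of a curve]\label{nr:curve}
The following holds over any field. By \cite[Thm.~7.11]{Ku} the completed
stalk $\Lambda_x$ of $\Aa$ is a hereditary order of type $p(x)$ in a matrix
algebra over a skew field $\widehat D_x$, whose centre is the completion of
$k(X)$ at $x$. The ramification index of $\widehat D_x$ is $\era(x)$. Its
valuation ring $V_x$ has residue skew field $D_x$, and the tube of $\Hh_{nw}$
at $x$ is the category of $V_x$-modules of finite length. By
\cite[Prop.~5.1]{Ku},
\begin{equation}\label{eq:grV}
 \gr V_x\simeq D_x[T,\tau^-].
\end{equation}
Thus $e_\tau(x)$ is the order, modulo inner automorphisms, of the
automorphism of $D_x$ given by conjugation with a uniformizer.

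The structure sheaf $L$ is a special line bundle. In terms of $\Lambda_x$
this says that its completed stalk is $P^{e(x)}$ for one indecomposable
projective module $P$. So $\Bb=\ShHom_\Aa(L,L)$ is an order in $k(\Hh)$ with
completions $\matring_{e(x)}(V_x)$, and
\begin{equation}\label{eq:s}
 s(\Hh)=e(x)\cdot\deg\widehat D_x .
\end{equation}
We define $d(x)$ as the exponent $d$ of Lemma~\ref{lem:different} for
$\Lambda_x$. It vanishes for almost all $x$. Let $J_x\subseteq\Aa$ be the
ideal which is the radical at $x$ and is $\Aa$ elsewhere. Then
$\sigma_x\simeq-\otimes_\Aa J_x^{-1}$ and
$\tau\simeq-\otimes_\Aa\ShHom_{\Oo_X}(\Aa,\omega_X)$; see \cite{VV} and
\cite[Secs.~8, 13]{Ku}. This gives \eqref{eq:tau}.
\end{numb}

\begin{numb}[Norms]\label{nr:norms}
Let $\Sigma_0$ be $\Sigma$ or a subfield containing $K$. A \emph{norm} on a
finite dimensional left $\Sigma_0$-space is a function $\alpha$ with values
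in $\ZZ\cup\{\infty\}$ which has a \emph{splitting basis} $(z_i)$, that is,
a basis with $\alpha(z_i)\in\ZZ$ and
\[
 \alpha\Bigl(\sum a_iz_i\Bigr)=\min_i\bigl(v(a_i)+\alpha(z_i)\bigr).
\]
The same definition applies to right spaces. For example, $v$ is a norm on
$\Sigma$ over each $\Sigma_0$. The restriction of a norm to a subspace is a
norm, a splitting basis of the subspace extends to one of the whole space,
and any two norms have a common splitting basis \cite[\S1]{BT}.

The dual norm is $\alpha^*(f)=\min_{z\ne0}(v(f(z))-\alpha(z))$. It is split
by the dual basis, with the opposite values. So $\alpha^{**}=\alpha$, and
dualizing reverses inequalities. Norms $\alpha$ on a right space and
$\alpha'$ on a left space define a tensor product filtration. For any
splitting bases it is given by
\[
 (\alpha\otimes\alpha')\Bigl(\sum z_ia_{ij}\otimes z'_j\Bigr)
 =\min_{i,j}\bigl(\alpha(z_i)+v(a_{ij})+\alpha'(z'_j)\bigr).
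\]
\end{numb}

\section{The Hopf algebra of a complete local ring}\label{sec:hopf}
We keep the notation of~\ref{nr:local}. In this section and the next one,
$F$ is \emph{separably closed}. Finite extensions of $F$ are then purely
inseparable and have trivial Brauer group. So $\overline\Sigma$ is a field
without non-trivial $F$-automorphisms. It follows that the graded ring
\[
 E=\gr_v\Sigma=\overline\Sigma[\bar\pi,\bar\pi^{-1}]
\]
is commutative. It is free of rank $n^2$ over $E_0=\gr_vK$.

\begin{numb}[Two norms]
We identify $A=\Sigma\otimes_K\Sigma$ with $\End_K(\Sigma)$ by
$(a\otimes b)(y)=ayb$. Composition is given by
$(a\otimes b)\circ(a'\otimes b')=aa'\otimes b'b$, and $A$ is a
$\Sigma$-bimodule by $(czc')(y)=cz(y)c'$. On $A$ we consider the tensor norm
and the operator norm,
\[
 \alpha=v\otimes v,\qquad \beta(z)=\min_{y\ne0}\bigl(v(z(y))-v(y)\bigr).
\]
Fix a splitting basis $(u_i)$ of $\Sigma$ over $K$, with coordinate functions
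$\xi_i\colon\Sigma\to K\subseteq\Sigma$. Both $\alpha$ and $\beta$ are norms
over $K$, and over $\Sigma$ on either side. Indeed, $\alpha$ is split by
$(u_i\otimes u_j)$, $(1\otimes u_i)$ and $(u_i\otimes1)$, respectively, while
$\beta$ is split by $(u_j\xi_i)$ over $K$ and by $(\xi_i)$ over $\Sigma$.
From the definitions,
\[
 \beta\ge\alpha,\qquad\alpha(z\circ z')\ge\alpha(z)+\alpha(z'),\qquad
 \beta(z\circ z')\ge\beta(z)+\beta(z').
\]
Put $\partial a=1\otimes a-a\otimes1$. As $E$ is commutative,
\begin{equation}\label{eq:ad}
 \beta(\partial a)\ge v(a)+1.
\end{equation}
Let $(u_i^*)$ be the basis with $\Trd(u_iu_j^*)=\delta_{ij}$. By
\eqref{eq:dualv} it is a splitting basis, and
\begin{equation}\label{eq:ustar}
 v(u_i^*)=-v(u_i)-\eta .
\end{equation}
Finally, we define an involution $\iota$ and a $K$-bilinear form $B$ on $A$ by
\[
 \iota(a\otimes b)=b\otimes a,\qquad B(a\otimes b,a'\otimes b')=\Trd(aa'bb').
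\]
\end{numb}

\begin{lemma}\label{lem:duality}
\begin{enumerate}
\item The maximum of $\beta-\alpha$ on $A\setminus\{0\}$ is $2\eta$.
\item For $z\neq0$ we have $\alpha^*(B(z,-))=\beta(z)+\eta$. In particular,
$B$ is non-degenerate.
\item $B(z,z')=B(z',\iota z)$, and $\iota$ preserves $B$, $\alpha$ and $\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Identify $A$ with its dual by the form $\Tr(z\circ z')$, where $\Tr$ is
the trace on $\End_K(\Sigma)$. The matrix units $u_j\xi_i$ show that
$\beta^*=\beta$. Over a splitting field one sees that
$\Tr(a\otimes b)=\Trd(a)\Trd(b)$. So $(u_i^*\otimes u_j^*)$ is dual to
$(u_i\otimes u_j)$, and $\alpha^*=\alpha+2\eta$ by \eqref{eq:ustar}.
Therefore, for an integer $c$, we have $\beta\ge\alpha+c$ if and only if
$\beta\le\alpha+2\eta-c$. The largest such $c$ is $0$, since both norms
vanish on the identity.

(2) The norm of a linear form is attained on a splitting basis, hence on a
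pure tensor. Now $B(z,a'\otimes b')=\Trd(z(a')b')$. We minimize first over
$b'$, using \eqref{eq:dualv}, and then over $a'$.

(3) The identity is $\Trd(aa'bb')=\Trd(a'bb'a)$. Applying it twice shows that
$\iota$ preserves $B$. Clearly $\iota$ preserves $\alpha$, and so it
preserves $\beta$ by (2).
\end{proof}

Composition makes $R=\gr_\alpha A=E\otimes_{E_0}E$ into a commutative ring,
with the usual product. For $j\ge0$ let $R^{(j)}$ be the additive span of the
leading terms $\bar z$ of the elements $z\neq0$ with
$\beta(z)-\alpha(z)\ge j$. Then $R^{(0)}=R$ and
$R^{(i)}R^{(j)}\subseteq R^{(i+j)}$. We put
\[
 H=\bigoplus_{j\ge0}H_j,\qquad H_j=R^{(j)}/R^{(j+1)} .
\]

\begin{lemma}\label{lem:basis}
Let $(z_i)$ be a common splitting basis of $\alpha$ and $\beta$, over $K$ or
over $\Sigma$ on either side. Then the $\bar z_i$ with
$\beta(z_i)-\alpha(z_i)\ge j$ form a basis of $R^{(j)}$, over $E_0$ or over
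$E$ on the same side, respectively.
\end{lemma}
\begin{proof}
All the $\bar z_i$ form a basis of $R$. Let $z=\sum a_iz_i$ satisfy
$\beta(z)-\alpha(z)\ge j$. A summand which contributes to $\bar z$ has
$\alpha(a_iz_i)=\alpha(z)$ and $\beta(a_iz_i)\ge\beta(z)$, so
$\beta(z_i)-\alpha(z_i)\ge j$. The proof on the right is the same.
\end{proof}

\begin{proposition}\label{prop:hopf}
$H$ is a commutative graded Hopf algebra over $H_0=E$, free of rank $n^2$.
Its antipode $S$ is induced by $\iota$.
\end{proposition}
\begin{proof}
Let $I$ be the kernel of the multiplication $R\to E$. It is generated by the
elements $1\otimes\bar a-\bar a\otimes1$, so $I\subseteq R^{(1)}$ by
\eqref{eq:ad}. Conversely, $\beta(z)>\alpha(z)$ implies $v(z(1))>\alpha(z)$,
that is, $\bar z\in I$. Hence $R^{(1)}=I$ and $H_0=E$. Since
$IR^{(j)}\subseteq R^{(j+1)}$, the two $E$-module structures agree on $H$.
Freeness follows from Lemma~\ref{lem:basis}.

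Define
\[
 \Delta\colon A\to A\otimes_\Sigma A=\Sigma\otimes_K\Sigma\otimes_K\Sigma,
 \qquad a\otimes b\mapsto a\otimes1\otimes b .
\]
Clearly $(\alpha\otimes\alpha)(\Delta z)\ge\alpha(z)$. The rule
$(z\otimes z')(y,y')=z(y)z'(y')$ identifies $A\otimes_\Sigma A$ with the
space of $K$-bilinear maps $\Sigma\times\Sigma\to\Sigma$, as the basis
$(\xi_i)$ shows. Under this identification $(\Delta z)(y,y')=z(yy')$. Hence
$\Delta z=\sum_{i,j}\xi_i\,z(u_iu_j)\otimes\xi_j$, and
\[
 (\beta\otimes\beta)(\Delta z)
 =\min_{i,j}\bigl(v(z(u_iu_j))-v(u_i)-v(u_j)\bigr)\ge\beta(z).
\]
Now expand $\Delta z$ using a common right splitting basis in the first
factor and a common left splitting basis in the second. Each summand has
value at least $\alpha(z)$ under $\alpha\otimes\alpha$, and at least
$\beta(z)$ under $\beta\otimes\beta$. As in Lemma~\ref{lem:basis}, the induced
map $\Delta\colon R\to R\otimes_ER$ therefore satisfies
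\[
 \Delta(R^{(j)})\subseteq\sum_{j'+j''=j}R^{(j')}\otimes_ER^{(j'')} .
\]
This map is the ring homomorphism
$\bar a\otimes\bar b\mapsto\bar a\otimes1\otimes\bar b$. By
Lemma~\ref{lem:basis}, the graded ring of the filtration on the right is
$H\otimes_EH$. We obtain a homomorphism $H\to H\otimes_EH$ of graded
$E$-algebras. It is coassociative with counit $H\to H_0$, because the
corresponding identities hold on $R$.

By Lemma~\ref{lem:duality}(3), $\iota$ induces an automorphism of the ring
$R$ which preserves each $R^{(j)}$. The map $R\otimes_ER\to R$,
$z\otimes z'\mapsto z\,\iota(z')$, is well defined, respects the filtrations,
and sends $\Delta(\bar a\otimes\bar b)$ to $\bar a\bar b\otimes1$. On $H$
this is one of the two antipode identities. The other follows in the same way
from $z\otimes z'\mapsto\iota(z)z'$.
\end{proof}

\begin{lemma}\label{lem:even}
Suppose that $\ell$ and $n$ are odd. Then, for each $j$, the
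$(-1)$-eigenspace $H_j^-$ of $S$ on $H_j$ has even rank over $E$.
\end{lemma}
\begin{proof}
Let $A=A^+\oplus A^-$ be the eigenspace decomposition for $\iota$. Since
$v(2)=0$, Lemma~\ref{lem:duality}(3) shows that both projections do not
decrease $\alpha$ or $\beta$. It also shows that $A^+$ and $A^-$ are
orthogonal for $B$, and that $B$ is alternating on $A^-$. By
Lemma~\ref{lem:duality}(2), $B$ is non-degenerate on $A^-$, and there it
makes $\beta+\eta$ the dual norm of $\alpha$.

In a $K$-basis of $A^-$ which splits $\alpha$, choose two members $z,z'$ for
which $v(B(z,z'))-\alpha(z)-\alpha(z')$ is minimal. Replace every other
member $y$ by
\[
 y-\frac{B(y,z')}{B(z,z')}\,z+\frac{B(y,z)}{B(z,z')}\,z' ,
\]
which is orthogonal to $z$ and $z'$. By minimality the added terms have
$\alpha$-value at least $\alpha(y)$, so the basis still splits $\alpha$. By
induction we get a splitting basis made of mutually orthogonal pairs
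$(z_i,z_i')$. Up to order and scalars it is its own dual basis. So it also
splits $\beta$, and
\[
 \beta(z_i)-\alpha(z_i)=v(B(z_i,z_i'))-\alpha(z_i)-\alpha(z_i')-\eta
 =\beta(z_i')-\alpha(z_i').
\]
Add a common splitting basis of $A^+$. Lemma~\ref{lem:basis} now shows that
$H_j^-$ has even rank over $E_0$. This rank is $n^2$ times the rank over $E$,
and $n$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
The elements $u_i^{-1}\otimes u_i$ form a left $V$-basis of the lattice
$\{\alpha\ge0\}$. The map $z\mapsto(z(u_j)u_j^{-1})_j$ identifies
$\{\beta\ge0\}$ with $V^{n^2}$. The inclusion of the first lattice into the
second is thus given by the matrix in the theorem. Hence the $\gamma_i$ are
the values of $\beta-\alpha$ on a common left splitting basis. By
Lemma~\ref{lem:basis}, $P(T)=\sum T^{\gamma_i}$ is the Poincar\'e polynomial
of $H$. Its degree is $2\eta$, by Lemma~\ref{lem:duality}(1).

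Let $\Omega$ be an algebraic closure of the quotient field of $E$. Borel's
theorem \cite[Thm.~7.11]{MM} says that a finite dimensional connected
commutative graded Hopf algebra over a perfect field of characteristic
$\ell$, concentrated in even degrees, is a tensor product of graded algebras
of the form $\Omega[Y]/(Y^{\ell^\rho})$. We apply it to $H\otimes_E\Omega$
with the degrees doubled. If $Y$ has degree $\mu$ in the original grading,
such a factor has Poincar\'e polynomial
\[
 \sum_{0\le i<\ell^\rho}T^{i\mu}=\prod_{0\le j<\rho}\phi(T^{\mu\ell^j}).
\]
So $P(T)=\prod_i\phi(T^{\lambda_i})$ with positive integers $\lambda_i$.
Setting $T=1$ shows that $n=\ell^m$ and that there are $2m$ factors.
Comparing degrees gives $2\eta=(\ell-1)\sum\lambda_i$. The least positive
exponent in $P$ is the least $\lambda_i$, and uniqueness follows by
induction.

Let $\ell$ be odd, and write $P=P^++P^-$ according to the eigenvalues of $S$.
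Let $H_{>0}$ be the augmentation ideal of $H\otimes_E\Omega$. The antipode
identity gives $z+Sz\in H_{>0}^2$ for $z\in H_{>0}$. Hence $S$ acts on
$H_{>0}^i/H_{>0}^{i+1}$ as $(-1)^i$. Counting monomials in the generators $Y$
with these signs, and using that $\ell$ is odd, we find
\[
 P^+(T)-P^-(T)=\prod_i\phi(-T^{\lambda_i}).
\]
By Lemma~\ref{lem:even} the left side is congruent to $P(T)$ modulo $4$. So
the series $\psi(T)=\phi(T)/\phi(-T)$ satisfies
$\prod_i\psi(T^{\lambda_i})\equiv1\pmod4$. Now
$\psi\in1+2T+2T^2\ZZ[[T]]$, and therefore $\psi^2\equiv1\pmod 4$. If
$\lambda$ were the least value of odd multiplicity, the coefficient of
$T^\lambda$ in the product would be $2$ modulo $4$. So all multiplicities are
even.
\end{proof}

\begin{remark}
Take $u_1=1$. Then the first row and column of the commutator matrix consist
of ones. Clearing them shows, for $n>1$, that $\lambda_1$ is Saltman's level
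$\min_{a,b\ne0}\bigl(v(ab-ba)-v(a)-v(b)\bigr)$.
\end{remark}

\section{Maximal subfields and the different}
The field $F$ is still separably closed, and $n=\ell^m$. On the part of $A$
belonging to a maximal subfield, the bound of Lemma~\ref{lem:duality}(1) can
be halved.

\begin{lemma}\label{lem:half}
Let $M$ be a maximal subfield of $\Sigma$. Then
$\beta(z)\le\alpha(z)+\eta$ for all non-zero $z\in\Sigma\otimes_KM$.
\end{lemma}
\begin{proof}
The algebra $\Sigma\otimes_KM$ is the endomorphism ring of the right
$M$-space $\Sigma$, and its trace is $\Tr_M(a\otimes c)=\Trd(a)c$. Computing
in a splitting basis of $\Sigma$ over $M$ gives $v(\Tr_Mf)\ge\beta(f)$ for
every $f$ in this algebra. Write $z=\sum u_j\otimes c_j$ with $c_j\in M$, and
choose $i$ with $\alpha(z)=v(u_i)+v(c_i)$. The endomorphism
$f=z\circ(u_i^*\otimes1)$ has trace $c_i$. By \eqref{eq:ustar},
\[
 v(c_i)\ge\beta(f)\ge\beta(z)-v(u_i)-\eta .\qedhere
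\]
\end{proof}

\begin{proposition}\label{prop:bound}
We have $e=\ell^r$ with $r\le m$, and
\[
 \eta=\ell^r-1+(\ell-1)N
\]
for an integer $N\ge m-r$. If $m=0$, then $N=0$.
\end{proposition}
\begin{proof}
Choose a maximal subfield $M$ containing $\pi$. It has degree $\ell^m$ and
ramification index $e$ over $K$. So $e=\ell^r$ with $r\le m$, and the residue
field $\overline M$ is purely inseparable of degree $\ell^{m-r}$ over $F$.
Choose units $y_1,\dots,y_{m-r}$ of $M$ whose residues generate $\overline M$
in successive steps of degree $\ell$. The monomials
\[
 \pi^{i_0}y_1^{i_1}\cdots y_{m-r}^{i_{m-r}}\qquad
 (0\le i_0<e,\quad 0\le i_1,\dots,i_{m-r}<\ell)
\]
form a splitting basis of $M$ over $K$. In the commutative ring
$M\otimes_KM$ consider
\[
 z=(\partial\pi)^{e-1}\prod_{j=1}^{m-r}(\partial y_j)^{\ell-1}.
\]
The binomial theorem writes $z=\sum_u a_u\otimes u$, where $u$ runs through
these monomials. The coefficient of $u=\pi^{e-1}\prod_j y_j^{\ell-1}$ is $1$.
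Hence $z\neq0$ and $\alpha(z)\le e-1$. On the other hand, \eqref{eq:ad} gives
$\beta(z)\ge2(e-1)+(\ell-1)(m-r)$. By Lemma~\ref{lem:half},
\[
 \eta\ge\ell^r-1+(\ell-1)(m-r).
\]
Moreover, $\ell-1$ divides $\eta$. This is trivial for $\ell=2$, and for odd
$\ell$ it follows from Theorem~\ref{thm:hilbert}, since $\sum\lambda_i$ is
even. As $\ell-1$ also divides $\ell^r-1$, the number $N$ is an integer. If
$m=0$, then $\Sigma=K$ and $\eta=0$.
\end{proof}

\section{Local-global principle of skewness}
Now let $F$ be arbitrary, with separable closure $F'$. Let $K'$ be the
completion of the maximal unramified extension of $K$, and $O'$ its valuation
ring. The algebra $\Sigma\otimes_KK'$ is a matrix algebra over a skew field
$\Sigma'$. We denote the invariants of $\Sigma'$ by $n'$, $e'$ and $\eta'$.
The next statement is standard in substance, compare \cite{JW}. We include a
proof which keeps track of the different.

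\begin{proposition}\label{prop:descent}
Let $Z$ be the centre of $\overline\Sigma$, let $c$ be the separable degree
of $Z/F$, and let $q^2=[\overline\Sigma:Z]$. Then
\[
 n=cqn',\qquad e=ce',\qquad\eta=c\eta' .
\]
The inseparable degree of $Z/F$ is $n'^2/e'$. The automorphism $\sigma$ of
$\overline\Sigma$ given by conjugation with $\pi$ has order $c$ modulo inner
automorphisms.
\end{proposition}
\begin{proof}
Put $\Lambda=V\otimes_OO'$. The ring $Z\otimes_FF'$ is a product of $c$
separably closed fields $Z_1,\dots,Z_c$, and each $[Z_i:F']$ is the
inseparable degree of $Z/F$. Therefore
\[
 \Lambda/\pi\Lambda=\overline\Sigma\otimes_FF'\simeq
 \prod_{i=1}^c\matring_q(Z_i).
\]
This ring is semisimple, and $\pi^e\Lambda$ is generated by a uniformizer of
$O'$. So $J=\pi\Lambda$ is the radical. It is invertible, hence $\Lambda$ is
hereditary. Comparison with~\ref{nr:her} shows that $\Lambda$ has type $c$,
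that all blocks have size $q$, and that $Z_i\simeq\overline{\Sigma'}$. This
gives $n=cqn'$ and $[Z_i:F']=n'^2/e'$.

A uniformizer of $O'$ generates both $J^e$ and $J^{ce'}$, so $e=ce'$. Since
$\Lambda^\vee=V^\vee\otimes_OO'$, Lemma~\ref{lem:different} for $V$ and for
$\Lambda$ gives $e+\eta-1=c(e'+\eta')-1$. Thus $\eta=c\eta'$.

If $P$ is an indecomposable projective $\Lambda$-module, then $PJ=P\pi$ is
isomorphic to the twist of $P$ by conjugation with $\pi$. By~\ref{nr:her},
this conjugation therefore permutes the $c$ factors of $\Lambda/J$
transitively. So $\sigma|_Z$ has order at least $c$. As $|\Aut(Z/F)|\le c$,
the order is $c$. The Skolem-Noether theorem gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:descent} to $\Sigma=\widehat D_x$. Then
$q=e^*(x)$, and $c=e_\tau(x)$ by \eqref{eq:grV}. By
Theorem~\ref{thm:hilbert} and Proposition~\ref{prop:bound},
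\[
 n'=\ell^m,\qquad e'=\ell^r,\qquad\eta'=\ell^r-1+(\ell-1)N,
\]
with integers satisfying \eqref{eq:adm}. Together with \eqref{eq:s} this
gives \eqref{eq:skew} and the statement on $Z(D_x)$.
Lemma~\ref{lem:different} gives $d(x)=p(x)c(e'+\eta')-1$, which is
\eqref{eq:d}. These formulae determine $m$, $r$ and $N$.
\end{proof}

The proof shows that $h(x)=\eta'/e'=\eta(\widehat D_x)/\era(x)$. In
particular, $r$, $m$, $N$ and $h$ depend only on $\Hh_{nw}$.

\begin{corollary}\label{cor:tubes}
For a point $x$ the following are equivalent, and they hold for almost all
$x$.
\begin{enumerate}
\item $s(\Hh)=e(x)e^*(x)e_\tau(x)$.
\item $Z(D_x)$ is separable over $k(x)$.
\item $h(x)=0$.
\item $V_x\simeq D_x[[T,\tau^-]]$ as rings.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, each of (1), (2) and (3) is equivalent to
$m(x)=0$. They hold whenever $d(x)=0$. The skew field $D_x((T,\tau^-))$ has
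degree $e^*(x)e_\tau(x)$ \cite[Lem.~6.2]{Ku}, so (4) implies (1) by
\eqref{eq:s}.

The implication from (2) to (4) is a classical argument, cf.\ \cite{Wi} and
\cite[Prop.~5.2]{Ku}. By Cohen's theorem the centre of $V_x$ has a
coefficient field $F\simeq k(x)$; it need not contain $k$. By (2), $D_x$ is a
separable $F$-algebra. It therefore lifts successively to the quotients
$V_x/\pi^iV_x$, and hence to $V_x$. Since $D_x\otimes_FD_x^{op}$ is
semisimple, the map $\pi V_x\to\pi V_x/\pi^2V_x$ splits as a map of
$D_x$-bimodules. By \eqref{eq:grV} we obtain a uniformizer $T$ with
$Ta=\tau^-(a)T$ for $a\in D_x$. Completeness gives (4).
\end{proof}

\section{The Euler characteristic}
Let $\LF{-}{-}$ be the Euler form over $k$, let $\ovp$ be the least common
multiple of the weights, and put $s=s(\Hh)$. The definitions in
\cite[Secs.~9, 13]{Ku} are
\[
 \chi'(X)=\chi(\Oo_X),\qquad\chi'(\Hh_{nw})=\frac{\LF LL}{s^2},\qquad
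 \chi'_{orb}(\Hh)=\frac1{\ovp^{\,2}s^2}\sum_{j=0}^{\ovp-1}\LF{\tau^jL}{L}.
\]
We write $f_x=[k(x):k]$ and
\begin{equation}\label{eq:delta}
 \delta_x=\frac{d(x)}{p(x)\era(x)}=1-\frac1{p(x)\era(x)}+h(x).
\end{equation}
Degrees of sheaves on $X$ are taken over $k$, so that
$\deg\omega_X=-2\chi'(X)$.

\begin{proof}[Proof of Theorem~\ref{thm:RH}]
Put $C=\chi'(X)-\frac12\sum_x\delta_xf_x$. As $L$ is locally projective,
$\LF LG=\chi(\ShHom_\Aa(L,G))$ for all $G\in\Hh$. Let $\mathfrak p_x$ be the
maximal ideal of $\Bb$ at $x$. Each quotient
$\mathfrak p_x^i/\mathfrak p_x^{i+1}$ has dimension $s^2f_x/\era(x)$ over
$k$.

We first argue as Artin and de Jong do in \cite[Lem.~4.1.5]{AdJ}. By
Lemma~\ref{lem:different},
\[
 -2\deg\Bb=\dim_k\Bb^\vee/\Bb
 =s^2\sum_x\Bigl(1-\frac1{\era(x)}+h(x)\Bigr)f_x .
\]
Since $\chi(\Bb)=s^2\chi'(X)+\deg\Bb$, we obtain
\begin{equation}\label{eq:C}
 \chi'(\Hh_{nw})-\frac12\sum_x\frac1{\era(x)}\Bigl(1-\frac1{p(x)}\Bigr)f_x=C .
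\end{equation}

Next, $\tau^{-j}L=L\prod_xJ_x^{jd(x)}\otimes\omega_X^{-j}$. In the notation
of~\ref{nr:her} we have $\Hom(P,PJ^i)=\pi^{\lceil i/c\rceil}V$ inside
$\End(P)=V$. Hence
\[
 \ShHom_\Aa(L,\tau^{-j}L)
 =\prod_x\mathfrak p_x^{\lceil jd(x)/p(x)\rceil}\otimes\omega_X^{-j}.
\]
Because $d(x)\equiv-1\pmod{p(x)}$, the exponent equals
$jd(x)/p(x)+\{j/p(x)\}$, where the braces denote the fractional part. It
follows that
\begin{align*}
 \frac{\LF{\tau^jL}L}{s^2}
 &=\chi'(\Hh_{nw})+2j\chi'(X)
   -\sum_x\Bigl(j\delta_x+\frac{\{j/p(x)\}}{\era(x)}\Bigr)f_x\\
 &=\chi'(\Hh_{nw})+2jC-\sum_x\frac{\{j/p(x)\}}{\era(x)}f_x .
\end{align*}
For $0\le j<\ovp$, the mean of $2j$ is $\ovp-1$ and the mean of $\{j/p(x)\}$
is $\frac12(1-1/p(x))$. By \eqref{eq:C}, the mean of the last line is
$\ovp\,C$. So $\chi'_{orb}(\Hh)=C$, and both formulae are proved.

By \eqref{eq:h}, a height lies in $(\ell-1)\ZZ[1/\ell]$. It equals
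$1-\ell^{-r}$ if $N=0$, and it is at least $1$ if $N\ge1$. Conversely, let
$h\ge1$ and $\ell^rh\in(\ell-1)\ZZ$. Then $N=(\ell^rh-\ell^r+1)/(\ell-1)$ is a
positive integer. All pairs $(r,N)$ occur by Theorem~\ref{thm:sharp}, which
is proved independently in Section~\ref{sec:examples}.
\end{proof}

\section{Domestic, elliptic and tubular curves}\label{sec:nonneg}
Replacing $k$ by $H^0(X,\Oo_X)$ does not change the sign of $\chi'_{orb}$. So
we assume $H^0(X,\Oo_X)=k$, and then $\chi'(X)=1-g(X)$.

\begin{numb}[The extended weight-ramification vector]
Suppose that $(\ell-1)N(x)\le1$ for all $x$. We attach to $x$ the list
\[
 \bigl(p(x)\era(x),\,\ell^{r(x)}\bigr)\ \text{ if }N(x)=0,\qquad
 \bigl(p(x)\era(x),\,2,\,2\bigr)\ \text{ if }\ell=2,\ N(x)=1 .
\]
By \eqref{eq:h} and \eqref{eq:delta}, $\delta_x$ is the sum of $1-1/q$ over
the entries $q$ of this list. The \emph{extended vector} of $\Hh$ consists of
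the entries $>1$ of all these lists, where the list of $x$ is counted
$[k(x):k]$ times. Over a perfect field it is the weight-ramification vector
of \cite{Ku}.
\end{numb}

\begin{theorem}\label{thm:list}
\begin{enumerate}
\item $\chi'_{orb}(\Hh)>0$ if and only if $g(X)=0$, all points satisfy
$(\ell-1)N(x)\le1$, and the extended vector has at most two entries or is
$(2,2,q)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$.
\item $\chi'_{orb}(\Hh)=0$ if and only if one of the following holds.
\begin{enumerate}
\item $g(X)=1$, and $\delta_x=0$ for all $x$.
\item $g(X)=0$, all points satisfy $(\ell-1)N(x)\le1$, and the extended
vector is $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$.
\item $g(X)=0$, there is exactly one point $x$ with $\delta_x\ne0$, and it
satisfies $k(x)=k$, $p(x)=e_\tau(x)=1$ and $(\ell-1)N(x)=2$.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:RH}, $2\chi'_{orb}(\Hh)=2-2g(X)-\sum_x\delta_xf_x$, and
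all $\delta_x\ge0$. This settles the case $g(X)\ge1$. Let $g(X)=0$. We have
\begin{equation}\label{eq:delta2}
 \delta_x=2+\frac1{\ell^{r(x)}}
 \Bigl((\ell-1)N(x)-1-\frac1{p(x)e_\tau(x)}\Bigr).
\end{equation}
If $(\ell-1)N(x)\ge2$, then $\delta_x\ge2$, with equality exactly when
$(\ell-1)N(x)=2$ and $p(x)e_\tau(x)=1$. In the presence of such a point,
$\chi'_{orb}(\Hh)\le0$, with equality exactly in case (c). Otherwise
$2\chi'_{orb}(\Hh)=2-\sum_q(1-1/q)$, summed over the extended vector. The
vectors for which this is positive or zero are the familiar ones listed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CY}]
We show that the order of $\tau$ is the least common denominator $j$ of the
$\delta_x$. In cases (a) and (c) of Theorem~\ref{thm:list}(2) we have $j=1$,
and in case (b) the number $j$ divides $4$ or $6$.

The functor $\sigma_x^{p(x)\era(x)}$ is the tensor product with $\Oo_X(x)$.
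By \eqref{eq:tau}, $\tau^j$ is therefore the tensor product with the line
bundle $\omega_X^j(\sum_xj\delta_x\cdot x)$, which has degree
$-2j\chi'_{orb}(\Hh)=0$. This bundle has a non-zero section: by Riemann-Roch
if $g(X)=0$, and because it is $\omega_X$ in case (a). So it is trivial, and
$\tau^j\simeq1$.

Conversely, on the tube $\Uu_x$ the functor $\tau$ restricts to
$\sigma_x^{d(x)}$, and $\sigma_x$ has order $p(x)\era(x)$ there
\cite[Thms.~7.21, 13.5]{Ku}. So $\tau^i\simeq1$ implies $i\delta_x\in\ZZ$ for
all $x$.

Finally let $\ell\ge5$. Case (c) is impossible, so $N(x)=0$ for all $x$. No
vector in (b) has an entry divisible by $\ell$, so $r(x)=0$. Then $m(x)=0$ by
\eqref{eq:adm}.
\end{proof}

In some cases \eqref{eq:perfect} becomes correct when $e_\tau(x)$ is replaced
by $\era(x)$, the order of $\sigma_x$ on the tube of $\Hh_{nw}$. These cases
include the curves of all tame bimodules in odd characteristic.

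\begin{corollary}\label{cor:era}
We have $s(\Hh)=e(x)e^*(x)\era(x)$ at all points in each of the following
cases.
\begin{enumerate}
\item $\ell\ge3$, and $\Hh_{nw}$ has genus zero.
\item $\ell\ge5$, and $\Hh_{nw}$ has genus one.
\item $[k:k^\ell]\le\ell$.
\end{enumerate}
\end{corollary}
\begin{proof}
We must show $m=r$. Genus zero means $\chi'(\Hh_{nw})>0$, and genus one means
$\chi'(\Hh_{nw})=0$. In cases (1) and (2), Theorem~\ref{thm:list} gives
$N=0$, and \eqref{eq:adm} applies.

Case (3) rests on a known observation, cf.\ \cite{Ka1}. The separable closure
$F'$ of $k(x)$ satisfies $[F':F'^\ell]\le\ell$, so $\overline{\Sigma'}$ is a
simple extension of $F'$. A lift of a generator spans a subfield of $\Sigma'$
of degree at least $\ell^{2m-r}$. Hence $2m-r\le m$.
\end{proof}

\section{Examples with prescribed ramification}\label{sec:examples}
Let $k$ be the separable closure of $\FF_\ell(c_i,c_i'\mid i\ge1)$, where the
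$c_i$ and $c_i'$ are indeterminates. We use abelian crossed products with
generic parameters, in the spirit of Amitsur and Saltman~\cite{AS}.
Theorem~\ref{thm:sharp} is contained in the following statement.

\begin{proposition}\label{prop:examples}
Let $(r,m,N)$ satisfy \eqref{eq:adm}, and assume $m=r+N$ or $r\le1$. There is
a non-weighted curve $\Hh$ with centre curve $\mathbb P^1_k$, and a point $x$
with $k(x)=k$ and invariants $(r,m,N)$, such that $e(x)=e^*(x)=e_\tau(x)=1$
and such that $d$ vanishes at all other points.
\end{proposition}
\begin{proof}
For $m=0$ take $\coh(\mathbb P^1_k)$. Let $m\ge1$, and put
\[
 \epsilon=\min(r,1),\qquad Q=\ell^{r-\epsilon},\qquad j=m-r+\epsilon\ge1 .
\]
Choose positive integers $\mu_1,\dots,\mu_j$ with sum $N+\epsilon$. If
$r\ge2$, they are all equal to $1$.

(1) \emph{A field extension.} Let $\xi=t^{-1}$ if $Q=1$, and let
$\xi^Q-\xi=t^{-1}$ otherwise. Then $k(\xi)/k(t)$ is elementary abelian of
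degree $Q$ and totally ramified at $t=0$. We normalize the valuation there by
$v(t)=\ell^r$. So $v(\xi)=-\ell^\epsilon$, and
$\zeta=\xi^{\ell^{1-\epsilon}}$ has value $-\ell$. Define
\[
 M=k(\xi)[y_1,\dots,y_j]\big/\bigl(y_i^\ell-y_i-c_i\zeta^{\mu_i}\bigr).
\]
Extend $v$ by putting $v(y_i)=-\mu_i$ and declaring the monomials in the
$y_i$ with exponents $<\ell$ to be a splitting basis. This defines a ring
filtration. Its graded ring arises from $k[\bar\xi^{\pm1}]$ by adjoining
$\ell$-th roots of the elements $c_i\bar\zeta^{\mu_i}$. These are
$\ell$-independent in $k(\bar\xi)$, so the graded ring is a domain. Hence $M$
is a field, of degree $Q\ell^j=\ell^m$ over $k(t)$. The same argument applies
after completion, so $v$ is the only extension of the valuation to $M$.

(2) \emph{The extension $M/k(t)$ is elementary abelian.} This is clear for
$Q=1$. Let $Q>1$, and choose $\kappa_i\in k$ with $\kappa_i-\kappa_i^Q=c_i$.
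Then
\[
 \kappa_i^Qt^{-1}-c_i\xi=(\kappa_i\xi)^Q-\kappa_i\xi ,
\]
and the right side has the form $g^\ell-g$ with $g\in k(\xi)$. So $M$ is the
compositum of $k(\xi)$ with the Artin-Schreier extensions of $k(t)$ defined
by the $\kappa_i^Qt^{-1}$. Let $\theta_1,\dots,\theta_m$ be a basis of the
Galois group over $\FF_\ell$. The $\theta_i$ fix $\bar\xi$, and $\gr M$ is
purely inseparable over $k[\bar\xi^{\pm1}]$. So they act trivially on
$\gr M$.

(3) \emph{The skew field.} Let $W$ be the crossed product generated over $M$
by commuting elements $w_1,\dots,w_m$, with
\[
 w_ia=\theta_i(a)w_i\quad(a\in M),\qquad w_i^\ell=c_i't^\epsilon .
\]
It is central simple of degree $\ell^m$ over $k(t)$. Extend $v$ to
$\Sigma=W\otimes_{k(t)}k((t))$ as in (1), with $v(w_i)=\epsilon\ell^{r-1}$.
By (2) the graded ring is commutative. It arises from $k[\bar\xi^{\pm1}]$ by
adjoining $\ell$-th roots of the $\ell$-independent elements
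$c_i\bar\zeta^{\mu_i}$ and $c_i'\bar\xi^{-\epsilon Q}$, so it is a domain.
Thus $\Sigma$ and $W$ are skew fields, and $v$ is the valuation of $\Sigma$.
Its value group is $\ZZ$, since $v(t)=1$ if $r=0$, $v(w_1)=1$ if $r=1$, and
$v(y_1)=-1$ if $r\ge2$. So $\Sigma$ has ramification index $\ell^r$.

(4) \emph{The trace.} The monomials in $\xi$, the $y_i$ and the $w_i$, with
exponent $<Q$ in $\xi$ and $<\ell$ in the other variables, form a splitting
basis of $\Sigma$ over $k((t))$. The reduced trace vanishes on those which
involve some $w_i$, and on $M$ it is the field trace. For a power $q>1$ of
$\ell$, the sum $\sum_{a\in\FF_q}(Y+a)^i$ is $0$ for $0\le i<q-1$ and $-1$
for $i=q-1$. Hence the only basis monomial with non-zero reduced trace is
$\xi^{Q-1}\prod_iy_i^{\ell-1}$, and its trace is $\pm1$. This gives
\[
 \eta(\Sigma)=(Q-1)\ell^\epsilon+(\ell-1)(N+\epsilon)=\ell^r-1+(\ell-1)N .
\]

(5) \emph{The curve.} Let $\Aa$ be a maximal order in $W$ over
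$\mathbb P^1_k$, let $\Hh=\coh(\Aa)$, and let $x$ be the point $t=0$. Then
$e(x)=1$ because $\Sigma$ is a skew field, and $e^*(x)=e_\tau(x)=1$ because
$k$ is separably closed. By (3) and (4) the invariants of $x$ are $(r,m,N)$.
The extension $M/k(t)$ is unramified outside $x$. At points other than $0$
and $\infty$ the $w_i^\ell$ are units, so the crossed product order, and
hence every maximal order, is Azumaya there. The point $\infty$ has separably
closed residue field, so it splits completely in $M$, and $W$ splits over the
completion. Thus $d$ vanishes outside $x$.
\end{proof}

By Theorem~\ref{thm:RH} and \eqref{eq:delta2}, these curves have
\begin{equation}\label{eq:exchi}
 s(\Hh)=\ell^m,\qquad\era(x)=\ell^r,\qquad
 \chi'(\Hh)=\frac{2-(\ell-1)N}{2\ell^r}.
\end{equation}

\begin{example}[Elliptic curves]
Let $(\ell,N)$ be $(2,2)$ or $(3,1)$, let $r$ be arbitrary, and put $m=r+N$.
We obtain an elliptic curve of type (c) in Theorem~\ref{thm:list}(2). It has
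$\tau\simeq1$, and a point with ramification index $\ell^r$. Over a perfect
field the ramification indices of an elliptic curve are at most $6$, and
$\tau\simeq1$ only if they all equal $1$ \cite[Thm.~9.10]{Ku}.
\end{example}

\begin{example}[No Hurwitz bound]
Over a perfect field the Riemann-Hurwitz formula shows, in the classical way,
that a negative value of $\chi'_{orb}$ is at most $-1/84$. Take $N=3$ and
$m=r+3$ in \eqref{eq:exchi}. Then $\chi'(\Hh)$ is negative, and it tends to
$0$ as $r\to\infty$.
\end{example}

\begin{example}[Degree $\ell$]
The curve of \cite[Ex.~10.13]{Ku} has $\ell=2$ and invariants
$(r,m,N)=(1,1,0)$. Here \eqref{eq:d} reads $d(x)=2$, which accounts for the
formula $\tau=\sigma_x^{-2}$ found there.

The curve with invariants $(0,1,1)$ has $s(\Hh)=\ell$, although
$e(x)=e^*(x)=\era(x)=1$. By \eqref{eq:exchi} it has genus zero for $\ell=2$
and genus one for $\ell=3$. Its construction, and the computation at $x$, use
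only two $\ell$-independent elements $c_1,c_1'$ of the base field. So none of
the conditions on $\ell$ or $k$ in Corollary~\ref{cor:era} can be weakened.
\end{example}

\end{document}
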